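# Chaotic Diffusion on Periodic Orbits: Breakdown of Uniformity at Fixed Winding Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dana and Chernov proposed, on heuristic and numerical grounds, that the periodic orbits (POs) of the perturbed Arnol'd cat map obey uniformity sum rules at fixed winding number. We show that these rules are false and derive the law that replaces them. The following is proved: (a) The torus map is Anosov for all perturbation parameters $-1<\kappa\le3/2$, and is not Anosov at $\kappa=-1$ or at $\kappa_*\approx1.535$. (b) Throughout this range, the curvature expansion and the weighted PO average converge exponentially fast to the diffusion coefficient $D$. The nonweighted average converges to the coefficient $D_0$ of the measure of maximal entropy, and the sums at fixed winding number tend to $\sqrt{D_0/D}$. (c) $D_0-D=\gamma\kappa+o(\kappa)$, where $\gamma\approx-0.00230$ is given by an explicit series. The sum rules therefore fail for every sufficiently small $\kappa\neq0$.

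## I. INTRODUCTION

Periodic orbits (POs) give access to the transport coefficients of a chaotic system, provided that one knows how to weight them [1–3]. We examine whether the weights can be dropped for the cylinder maps

$$l_{m+1}=l_m+f(x_m),\quad x_{m+1}=x_m+l_{m+1}\ \mathrm{mod}\ 1,\quad f(x)=K\bar x+\kappa h(x).\tag{1}$$

Here $\bar x\in[-1/2,1/2)$ is the representative of $x$, $K\ge1$ is an integer, and $h$ is smooth, odd, and of period 1. The *perturbed Arnol'd cat map* has $K=1$ and $h(x)=\sin(2\pi x)/2\pi$. Taking $l$ modulo 1 gives a smooth area-preserving torus map $T$. The diffusion coefficient is

$$D=\lim_{m\to\infty}\frac{\langle(l_m-l_0)^2\rangle}{2m},\tag{2}$$

where $\langle\ \rangle$ is the area average over the torus.

Let $\mathcal U_n$ be the set of primitive POs of period $n$. As in Ref. [1], POs touching the discontinuity $x=1/2$ are omitted. A PO $p$ has a period $n_p$, a Lyapunov eigenvalue $\Lambda_p$, and an integer winding number $w_p=\sum_{j<n_p}f(x_j)$. Let $N(n)$ count the POs in $\mathcal U_n$, and $N_w(n)$ those with $w_p=w$.

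Dana and Chernov [1] compared three approximations to $D$. Two of them are the nonweighted and weighted averages

$$D(n)=\frac1{2nN(n)}\sum_{p\in\mathcal U_n}w_p^2,\tag{3}$$

$$D_{\rm WA}(n)=\frac1{2g(n)}\sum_{p\in\mathcal U_n}\frac{|\Lambda_p|^{-1}w_p^2}{(1-|\Lambda_p|^{-1})^2},\qquad g(n)=n\sum_{p\in\mathcal U_n}\frac{|\Lambda_p|^{-1}}{1-|\Lambda_p|^{-1}}.\tag{4}$$

The third is the curvature expansion $D_{\rm CE}(n)$. It is the value of $\partial_\beta^2\zeta^{-1}/(2\partial_z\zeta^{-1})$ at $\beta=0$, $z=1$, after truncating at order $z^n$ the power series of

$$\zeta^{-1}(\beta,z)=\prod_p\left(1-z^{n_p}e^{\beta w_p}|\Lambda_p|^{-1}\right).\tag{5}$$

Computing POs with $n\le14$, they found that even (3) is fairly accurate for moderate $\kappa$. To account for this they introduced

$$S_w(n)=\frac{nN(n)}{g(n)N_w(n)}\sum_{p\in\mathcal U_n,\ w_p=w}\frac{|\Lambda_p|^{-1}}{(1-|\Lambda_p|^{-1})^2}\tag{6}$$

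and proposed the sum rules

$$\lim_{n\to\infty}S_w(n)=1,\tag{7}$$

which would refine the Hannay–Ozorio de Almeida rule $g(n)\to1$ [4]. They also gave the bound $\kappa<0.437$ for structural stability, with numerical evidence that it extends to $\kappa\approx1$.

The distributions of $w$ were further studied numerically in Ref. [5], and fluctuations of local sum rules in Ref. [6]. The closest rigorous results are the local limit theorems for POs, both nonweighted [7] and weighted [8], in which the variance depends on the weight. These theorems require the function summed along the orbit to be Hölder continuous. Our $f$ jumps across a line transverse to the stable and unstable directions, so it remains discontinuous in a Markov coding.

In this paper we prove three results for the perturbed Arnol'd cat map.

**(a)** *For $-1<\kappa\le3/2$, $T$ is Anosov and topologically conjugate to the unperturbed map.*

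**(b)** *For each such $\kappa$, $D$ exists and is positive. Let $D_0$ be defined by (2) with the measure of maximal entropy in place of area. Then $D_0>0$ and, for some $\rho<1$,*

$$D_{\rm CE}(n)=D+O(\rho^n),\quad D_{\rm WA}(n)=D+O(\rho^n),\quad D(n)=D_0+O(\rho^n).\tag{8}$$

*There is also $v_0>0$ such that, as $n\to\infty$ and uniformly for $|w|\le v_0n$,*

$$S_w(n)=\sqrt{\frac{D_0}{D}}\,\exp\left[\frac{w^2}{4n}\left(\frac1{D_0}-\frac1D\right)+O\left(\frac1n+\frac{w^4}{n^3}\right)\right].\tag{9}$$

**(c)** *With the constant $\gamma\approx-0.00230$ of Eq. (29), and for every fixed $w$,*

$$D_0-D=\gamma\kappa+o(\kappa),\qquad\lim_{n\to\infty}S_w(n)=1+12\gamma\kappa+o(\kappa).\tag{10}$$

Result (a) is proved in Sec. II. In Sec. III we continue the zeta function beyond its leading zero despite the discontinuity. Results (b) and (c) follow in Sec. IV. The proofs of (b) and (c) also cover general $K$ and $h$, under the conditions stated there.

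## II. HYPERBOLICITY AND STRUCTURAL STABILITY

Put $\Phi(x)=(K+2)x+\kappa h(x)$ and $a=\Phi'$. Orbits and tangent vectors satisfy

$$x_{m+1}+x_{m-1}=\Phi(x_m)\ \mathrm{mod}\ 1,\qquad\xi_{m+1}+\xi_{m-1}=a(x_m)\xi_m.$$

Suppose that a continuous positive function $u$ on the circle satisfies

$$a(x)u(x)>u(x')+u(x'')\quad\text{whenever } x'+x''=\Phi(x)\ \mathrm{mod}\ 1.\tag{11}$$

We use the familiar ground-state substitution for Jacobi operators. With $u_m=u(x_m)$, $\eta_m=\xi_m/u_m$, and $q_m=u_m\xi_{m+1}-u_{m+1}\xi_m$, one has

$$q_m=q_{m-1}+u_m[a(x_m)u_m-u_{m+1}-u_{m-1}]\eta_m,\qquad\eta_{m+1}=\eta_m+\frac{q_m}{u_mu_{m+1}}.$$

Both shear coefficients are positive and, by compactness, bounded away from zero. The cone $\eta q\ge0$ is thus mapped strictly into itself and uniformly expanded. The inverse map does the same to $\eta q\le0$. Hence $T$ is Anosov [9] and is conjugate to the linear map [10]. Moreover $\eta\ne0$ on the stable and unstable directions, so both are uniformly transverse to the curves $x_j=\text{const}$, $j=0,\pm1$.

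If $f'>0$, one can take $u=1$. This is the elementary cone argument, and it covers $|\kappa|<1$ for the perturbed Arnol'd cat map. (Other sufficient conditions for modified cat maps are given in Ref. [11].) We now construct $u$ for $1\le\kappa\le3/2$.

Let $\phi=2\pi x-\pi$, $y=\cos\phi$, $s=\sin\phi$, and $G=3\phi-\kappa s$. Then $a=3-\kappa y$, and the constraint in (11) reads $\phi'+\phi''=\pi+G$ mod $2\pi$. Choose

$$u=1+\max(cy,c'y),\qquad c=0.496,\qquad c'=\frac{\kappa}{3+\kappa}\in\left[\frac14,\frac13\right].\tag{12}$$

Write $R=au-2$ and $X=|\sin(G/2)|$. Under the constraint, $\cos\phi'+\cos\phi''\le2X$ and $c\cos\phi'+c'\cos\phi''\le|c-c'e^{iG}|$. It therefore suffices to prove

$$R>2cX,\qquad R^2>(c-c')^2+4cc'X^2.\tag{13}$$

For $y\le0$, $au$ is concave in $y$ and equals 3 at $y=-1$ and $y=0$. So $R\ge1$, and (13) holds. By symmetry we may now assume $0\le\phi\le\pi/2$.

Since $0\le G/2\le\pi$, concavity of the sine gives $X\le s+y(\phi-\kappa s)/2$. The resulting lower bound on $R-2cX$ has $\kappa$-derivative $-y(1+cy-cs)\le0$. Evaluating it at $\kappa=3/2$, we find

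$$R-2cX\ge(1-2c)\left(1-\frac{3y}2\right)+\frac c2(1-s)^3-cys\,e(y),\qquad e(y)=\frac\phi s-\frac{3-y}2.\tag{14}$$

The function $e$ is convex, because $\phi/s=\int_0^\infty d\tau/(\cosh\tau+y)$. Also $e(0)<0.071$, $e(1/4)<-0.01$, and $e(1)=0$. Thus $e\le0$ on $[1/4,1]$, and $ye\le0.071/16$ on $[0,1/4]$. The right-hand side of (14) is then at least:

- $0.005-0.0023>0$ for $y\le1/4$;
- $c(1-s)^3/2>0$ for $1/4\le y\le2/3$;
- $0.248(1-\sqrt5/3)^3-0.004>0$ for $y\ge2/3$.

This proves the first inequality in (13). It implies the second whenever $R^2\ge c(c-c')$, and in particular for $R\ge0.35$.

Suppose then that $R<0.35$. As $R$ is concave in $y$, with end values $1$ and $1.496(3-\kappa)-2$, we must have $\kappa>1.42$. Hence $c-c'<0.175$. Comparison with $\kappa=3/2$ gives $R\ge0.244+0.744s^2$, so $s^2<0.15$ and $y>0.92$. From $e\le0$ we get $\phi\le1.04s$, so $X\le G/2\le0.85s$. Consequently

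$$(c-c')^2+4cc'X^2<0.031+0.49s^2<0.059+0.36s^2<R^2.$$

This completes the proof of (a).

The range is close to optimal. At $\kappa=-1$ the origin is parabolic. Next, let $\phi_*\in(0.860,0.862)$ solve $5\phi-\tan\phi=\pi$, and put $\kappa_*=1/\cos\phi_*\approx1.535$. At $\kappa=\kappa_*$, the sequence $\phi_m=(-1)^m\phi_*$ is a PO along which $a=2$, so it is parabolic too.

## III. ZETA FUNCTIONS WITH A DISCONTINUOUS WEIGHT

Consider any map (1) satisfying (11). Below, $C$ and $\rho<1$ are positive constants that may change from line to line. We denote by $\Lambda>1$ the unperturbed eigenvalue, so that $\Lambda+\Lambda^{-1}=K+2$.

### A. Coding and the discontinuity set

Take an Adler–Weiss Markov partition [12], with boundaries on the stable and unstable lines of the origin, and transport it by the conjugacy. This gives a mixing subshift of finite type $(\Sigma,\sigma)$ and a coding $\pi$. Let $[\omega]_k$ be the set of sequences agreeing with $\omega$ on $[-k,k]$. Its image is connected and has diameter at most $C\rho^k$. Every periodic point except the origin has a unique code. The origin has finitely many, including a constant one since the eigenvalues are positive.

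The winding number is the sum along the PO of the integer

$$b=\Phi(\bar x_0)-\bar x_1-\bar x_{-1},\tag{15}$$

the analogue of the linear code of Ref. [13]. The function $b$ is bounded, and locally constant off the union $\Gamma$ of the curves $x_j=1/2$, $j=0,\pm1$.

Let $J=\xi_1/\xi_0>0$, evaluated on the unstable direction. It is Hölder continuous, and its product along $p$ is $\Lambda_p$. For $0\le t\le1$ put $\varphi=-t\ln J-p_t$, where the constant $p_t$ makes the pressure zero. Write $\varphi_n=\sum_{j<n}\varphi\circ\sigma^j$, and let $\mu=\mu_t$ be the Gibbs measure of $\varphi$.

We use the following standard facts [14]. The measure $\mu_1$ projects to area, and $p_1=0$. The measure $\mu_0$ has maximal entropy, and $p_0=\ln\Lambda$. Cylinders satisfy

$$C^{-1}e^{\varphi_n(\omega)}\le\mu[\omega_0\ldots\omega_{n-1}]\le Ce^{\varphi_n(\omega)},\qquad e^{\varphi_n}\le C\rho^n.\tag{16}$$

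If $U$ depends on the sites $\le i$ and $V$ on the sites $>i+m$, with $m\ge0$, then

$$|\mu(U\cap V)-\mu(U)\mu(V)|\le C\rho^m\mu(U)\mu(V).\tag{17}$$

Let $\nu_n$ give mass $e^{\varphi_n(\omega)}$ to each $\omega=\sigma^n\omega$. For every event $U$ depending on at most $3n/4$ consecutive sites,

$$\nu_n(U)=\mu(U)[1+O(\rho^n)].\tag{18}$$

To see this, replace $\varphi$ by the cohomologous normalized one-sided potential [14]. Then

$$\mu[\omega_0\ldots\omega_{n+m-1}]=e^{\varphi_n(\omega)}\mu[\omega_n\ldots\omega_{n+m-1}][1+O(\rho^m)].$$

Let $U$ be a cylinder of length $m=\lfloor3n/4\rfloor$, and sum over the periodic $\omega\in U$. This gives $\mu(U\cap\sigma^{-n}U)=\nu_n(U)\mu(U)[1+O(\rho^m)]$, and (17) yields (18).

Now define $B_k=\{\omega:\pi[\omega]_k\cap\Gamma\ne\emptyset\}$. Outside $B_k$, the symbols on $[-k,k]$ determine $b$. We claim that

$$\mu(B_k)\le C\rho^k,\qquad\mu(V\cap B_k)\le C_r\rho^k\mu(V),\tag{19}$$

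for any $r\ge0$ and any cylinder $V$ whose sites are all $\le r$ or all $\ge-r$.

Fix $\omega_{-k}\ldots\omega_0$ and extend it to an infinite past. Its continuations are mapped onto an unstable segment of bounded length. By transversality, those in $B_k$ fall in boundedly many intervals of length $C\rho^k$. The words $\omega_1\ldots\omega_m$ divide the segment into intervals of length at least $C^{-1}\|DT\|_\infty^{-m}$. For $m=\lfloor\epsilon k\rfloor$, with $\epsilon>0$ small and fixed, only boundedly many of these words can therefore occur in $B_k$. By (16), each has probability at most $C\rho^{m-r}$ given the symbols up to site $r$. The same argument applies to stable segments, and (19) follows.

### B. Analytic continuation

Define

$$Z_n(\beta)={\sum_{\sigma^n\omega=\omega}}'e^{\varphi_n(\omega)+\beta w(\omega)},\qquad\Xi(\beta,z)=\exp\left[-\sum_{n\ge1}\frac{z^n}nZ_n(\beta)\right].\tag{20}$$

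Here $w=\sum_{j<n}b\circ\sigma^j$, and the prime omits orbits meeting $\Gamma$. By (16), the extra codes of the origin contribute $O(\rho^n)$. For $t=1$, $\Xi$ thus equals (5) up to a factor that is holomorphic and nonzero in a disc of radius greater than 1.

We show that *$\Xi$ is holomorphic for $|z|<e^\delta$ and $|\mathrm{Re}\,\beta|<\delta$, for some $\delta>0$.* The method combines a decomposition into terms of finite range, in the spirit of Kalikow [15], with a renewal argument similar to inducing [16].

Fix a large integer $r$. For $k\ge r$, let $E_k(\omega)$ be $0$ on $B_k$ and $\min_{[\omega]_k}e^\varphi$ elsewhere. These functions increase with $k$. Their limit is $e^\varphi$ off $\pi^{-1}\Gamma$ and $0$ on it. Put $W_r=E_r$ and $W_k=E_k-E_{k-1}$ for $k>r$. Then $W_k\ge0$, and $W_ke^{\beta b}$ depends only on the sites $[-k,k]$. For $m\ge r$,

$$\sum_kW_k\le e^\varphi,\qquad\sum_{k>m}W_k\le e^\varphi\chi_m,\qquad\chi_m=C\rho^m+\mathbf 1_{B_m}.\tag{21}$$

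By (19), $\mu(\chi_m)\le C\rho^m$, with constants independent of $r$.

Insert this decomposition at each site in (20). Site $j$ then carries a *mark* $k_j\ge r$, a *window* $[j-k_j,j+k_j]$, and a *core* $[j-k_j+r,j+k_j-r]$. Call a bond between adjacent sites a *cut* if no core contains both sites. The *state* of a cut is the word of $2r$ symbols centered on it.

The sites between successive cuts form a *block*. Their windows extend at most $r$ sites beyond the block. The weight of a block therefore depends only on its symbols, its marks, and its two end states.

Let $M(\beta,z)$ be the finite matrix, indexed by states, that sums the weights of all blocks, with a factor $z^\ell$ for length $\ell$. A marked periodic sequence having a cut is a cyclic succession of blocks, one of which contains site 0. The generating function of such sequences is $\sum_{m\ge1}\mathrm{Tr}[(z\partial_zM)M^{m-1}]$. Hence

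$$\Xi(\beta,z)=\det[1-M(\beta,z)]\exp\left[-\sum_n\frac{z^n}nZ_n^*(\beta)\right],\tag{22}$$

where $Z_n^*$ collects the marked sequences with no cut.

We estimate both factors at $\beta=0$. A block of length $\ell\ge2$ is covered by windows with $k_j>r$. By the Vitali covering lemma, some disjoint subfamily of them has total length at least $\ell/3$. Its marks then satisfy $\sum k_j\ge\ell/9$.

Fix this subfamily and sum over all other marks using (21). By (16), the sum over symbols is at most $C_r\,\mu(\prod_j\chi_{k_j-1}\circ\sigma^j)$, the product running over the subfamily. Since the windows are disjoint, (17) bounds this by $C_r\prod_jC\rho^{k_j}$. Summing over subfamilies, the total weight of blocks of length $\ell$ is at most

$$C_r\,\rho^{\ell/18}\Big(1+C\sum_{k>r}\rho^{k/2}\Big)^\ell\le C_r\,\rho^{\ell/20},\tag{23}$$

once $r$ is large enough.

In $Z_n^*(0)$, the sequences with some $k_j>n/4$ contribute at most $Cn\rho^{n/4}$, by (18) and (21). For the others, the windows with $k_j>r$ are arcs covering a circle of $n$ sites. Select disjoint arcs as before, and open the circle at the left end of one of them. The bound (23) follows with $\ell=n$.

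Finally, a complex $\beta$ multiplies the modulus of a weight of length $\ell$ by at most $\exp(\ell\|b\|_\infty|\mathrm{Re}\,\beta|)$. The series in (22) therefore converge in the stated domain.

### C. Zeros

By (18) and (19), $Z_n(0)=1+O(\rho^n)$. Thus $\Xi(0,z)$ has a simple zero at $z=1$ and no other zero in a disc of radius greater than 1. For small complex $\beta$, this zero moves to $e^{-P(\beta)}$, with $P$ analytic and $P(0)=0$. Inversion symmetry makes $P$ even. Cauchy's formula for $\partial_z\ln\Xi$ gives, for some $\delta_1>0$,

$$Z_n(\beta)=e^{nP(\beta)}+O(\rho^n),\qquad|\beta|\le\delta_1.\tag{24}$$

We next show that *$\Xi(i\vartheta,z)\ne0$ for $|z|\le1$ and $0<|\vartheta|\le\pi$.* For $|z|<1$, the series in (20) converges absolutely. Suppose that there is a zero $z_0$ with $|z_0|=1$, and put

$$\Delta_n={\sum_{\sigma^n\omega=\omega}}'e^{\varphi_n}\,|1-z_0^ne^{i\vartheta w}|^2.$$

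Then $\sum_n\tau^n\Delta_n/2n=\ln|\Xi(i\vartheta,\tau z_0)/\Xi(0,\tau)|$ stays bounded as $\tau\uparrow1$. Hence $\sum_n\Delta_n/n<\infty$.

Let $p$ be a PO avoiding $\Gamma$, with a code $\omega^p$ of period $n_p$. Choose $r$ so that no shift of $\omega^p$ lies in $B_r$, and set $V=[\omega^p]_m$. Let $A_n$ consist of the $n$-periodic $\omega\in V$ such that

$$\sigma^j\omega\notin B_{\lfloor|j|/4\rfloor}\quad\text{for } m-r<|j|\le n/2.$$

By (18) and (19), we can fix $m$ so that $\nu_n(A_n)\ge\mu(V)/2$ for all large $n$.

Insert one period of $\omega^p$ at site 0 of the repeating word of $\omega\in A_n$. This operation is injective. By Hölder continuity it changes the weight by a bounded factor. At each old site it preserves a window that determines $b$ and excludes $\Gamma$, while the new sites carry the values of $b$ on $p$. So $w$ increases by exactly $w_p$. The triangle inequality gives

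$$|1-z_0^{n_p}e^{i\vartheta w_p}|^2\le C(\Delta_n+\Delta_{n+n_p}).$$

Since $\sum_n\Delta_n/n<\infty$, we conclude that $z_0^{n_p}e^{i\vartheta w_p}=1$. Taking $p$ to be the origin gives $z_0=1$. A PO with $w_p=1$ will now yield a contradiction.

We seek one of the form $(\alpha_1,\alpha_2,\alpha_3,\alpha_2,\alpha_1)$, with $b=(1,-1,1,-1,1)$. This requires a common zero of

$$\Phi(\alpha_1)-\alpha_1-\alpha_2-1,\qquad\Phi(\alpha_2)-\alpha_1-\alpha_3+1,\qquad\Phi(\alpha_3)-2\alpha_2-1.$$

Consider the box $[0,\frac12]\times[-\frac12,0]\times[0,\frac12]$. Since $\Phi(0)=0$ and $\Phi(\pm\frac12)=\pm(1+K/2)$, the $i$th function is $\le0$ on the lower $\alpha_i$-face and $\ge0$ on the upper one. The Poincaré–Miranda theorem supplies a zero.

The signs are strict at $\alpha_2=-\frac12$ and at $\alpha_3=\frac12$. Also, $\alpha_1=\frac12$ would force $\alpha_2=0$ and then $\alpha_3=\frac12$. The PO therefore avoids $\Gamma$, and the claim is proved. By compactness and Cauchy's formula, there is $\delta_2>0$ such that

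$$Z_n(\beta+i\vartheta)=O(\rho^n)\quad\text{for real }|\beta|\le\delta_2,\quad\delta_1/2\le|\vartheta|\le\pi.\tag{25}$$

## IV. RESULTS FOR $D$ AND FAILURE OF THE SUM RULES

### A. Limits of the PO formulas

Let $F_j=f(x_j)$, regarded as a function on $\Sigma$. Its $\mu_t$-mean vanishes by inversion symmetry. It differs by at most $C\chi_k\circ\sigma^j$ from a bounded function of the sites $[j-k,j+k]$.

Taking $k=\lfloor|j|/3\rfloor$ and using (17) gives $|\mu_t(F_0F_j)|\le C\rho^{|j|}$. Taking $k=\lfloor n/10\rfloor$ and using (18) gives $\nu_n(F_0F_j)=\mu_t(F_0F_j)+O(\rho^n)$ for $|j|\le n/2$. Since $w=\sum_{j<n}F_j$,

$$\frac{Z_n''(0)}{2n}=D_t+O(\rho^n),\qquad D_t\equiv\frac12\sum_{j\in\mathbb Z}\mu_t(F_0F_j).\tag{26}$$

The sum defining $D_t$ is the limit (2) for the measure $\mu_t$, so $D_1=D$. By (24), $P''(0)=2D_t$.

Furthermore $D_t>0$. Indeed, $w$ is an integer, so $|Z_n(i\pi)-Z_n(0)|\le2Z_n''(0)$. If $D_t$ vanished, we would have $Z_n(i\pi)\to1$, contrary to (25).

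By (16), the nonprimitive points have total $\nu_n$-mass at most $Cn\rho^{n/2}$. Also $|\Lambda_p|^{-1}=O(\rho^n)$ on $\mathcal U_n$. Thus both $g(n)$ and $nN(n)\Lambda^{-n}$ equal $1+O(\rho^n)$. Equation (26) for $t=1$ and $t=0$ now gives the last two relations in (8).

The Taylor coefficients in $z$ of $\zeta^{-1}$ and $\partial_\beta^2\zeta^{-1}$ decay exponentially, by Sec. III B. Near $(0,1)$, $\zeta^{-1}$ is $1-ze^{P(\beta)}$ times a nonvanishing factor. Hence $D_{\rm CE}(n)=P''(0)/2+O(\rho^n)$, which completes the proof of (8).

Let $Q_t(n,w)$ be the coefficient of $e^{\beta w}$ in $Z_n(\beta)$:

$$Q_t(n,w)=\frac1{2\pi}\int_{-\pi}^{\pi}Z_n(\beta+i\vartheta)e^{-(\beta+i\vartheta)w}\,d\vartheta.$$

For small $v=w/n$, choose the real $\beta$ with $P'(\beta)=v$. The range $|\vartheta|\ge\delta_1/2$ is negligible by (25). On the rest we use (24), noting that $\mathrm{Re}\,P(\beta+i\vartheta)\le P(\beta)-D_t\vartheta^2/2$ if $\delta_1$ was chosen small. Laplace's method gives, uniformly for $|v|\le v_0$,

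$$Q_t(n,w)=\frac{e^{-nI_t(v)}}{\sqrt{2\pi nP''(\beta)}}\left[1+O(n^{-1})\right].\tag{27}$$

Here $I_t(v)=\beta v-P(\beta)=v^2/4D_t+O(v^4)$ and $P''(\beta)=2D_t+O(v^2)$.

For $v_0$ small, the nonprimitive points and the extra codes of the origin are exponentially negligible relative to (27). Definition (6) then becomes

$$S_w(n)=\frac{Q_1(n,w)}{Q_0(n,w)}[1+O(\rho^n)].$$

Since $2v^2\le n^{-1}+nv^4$, Eq. (9) follows. This proves (b) for every map (1) satisfying (11).

### B. The difference $D_0-D$

Let $|\kappa|$ be so small that $a\ge5/2$. Then $J$ is the continued fraction generated by $J_m=a_m-1/J_{m-1}$, where $a_m=a(x_m)$. For any sequence $a_m\ge5/2$ one has $J_m\ge2$ and

$$0<\frac{\partial\ln J_0}{\partial a_{-i}}=J_0^{-1}J_{-1}^{-2}\cdots J_{-i}^{-2}\le2^{-2i-1}.$$

The hyperbolicity, transversality, and cylinder-diameter bounds are uniform for small $\kappa$. By the mean value theorem, $\psi=(\ln J-\ln\Lambda)/\kappa$ is therefore bounded in a fixed Hölder norm on $\Sigma$. As $\kappa\to0$, the conjugacy tends uniformly to the identity, so

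$$\psi\to\sum_{i\ge0}\Lambda^{-2i-1}h'(x_{-i})\quad\text{uniformly on }\Sigma.$$

Up to a constant, the potential of $\mu_t$ is $-t\kappa\psi$. Perturbation theory for the transfer operator [14] then makes (16) and (17), and hence (19), uniform in $t\in[0,1]$ and small $\kappa$.

Put $\psi_i=\psi\circ\sigma^i-\mu_t(\psi)$. We have, uniformly,

$$|\mu_t(F_0F_j\psi_i)|\le C\rho^{\max(|i|,|j|)}.$$

Indeed, one of the times $0,i,j$ is separated from the other two by a gap of at least half their spread. Replace each factor by its local approximation of radius one third of this gap, and apply (17). The isolated factor has mean zero up to the approximation error, which gives the bound.

For Hölder $A$, the standard response formula [14] reads $\partial_t\mu_t(A)=-\kappa\sum_i\mu_t(A\psi_i)$. Apply it to the local approximations of $F_0F_j$ and integrate over $t$. For fixed $j$, the same gap argument dominates the sum over $i$ uniformly in the approximation. We may thus pass to the limit and then sum over $j$:

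$$D_0-D=\frac\kappa2\int_0^1\sum_{i,j}\mu_t(F_0F_j\psi_i)\,dt.$$

Each term converges as $\kappa\to0$. On every cylinder, $\mu_t$ tends to $\mu_0$ uniformly in $t$, and $\mu_0$ codes area for the linear map. The function $F_0$ converges uniformly off the set $B_k$ of the linear map, and $\mu_0(B_k)\to0$ as $k\to\infty$. Dominated convergence gives $D_0-D=\gamma\kappa+o(\kappa)$, where

$$\gamma=\frac{K^2}{2(\Lambda-\Lambda^{-1})}\sum_{j,k}\langle\bar x_j\bar x_kh'(x_0)\rangle_{\kappa=0}.\tag{28}$$

Likewise $D\to K^2/24$, because distinct $x_j$ are pairwise independent at $\kappa=0$.

We evaluate (28) for $h'=\cos2\pi x$. At $\kappa=0$, the pair $(x_0,x_1)$ is uniformly distributed, and $x_j=U_jx_1-U_{j-1}x_0$ with

$$U_j=\frac{\Lambda^j-\Lambda^{-j}}{\Lambda-\Lambda^{-1}}.$$

For $K=1$ these are the Fibonacci numbers of even index. Use the Fourier series

$$\bar x=\sum_{q\ne0}\frac{(-1)^{q+1}}{2\pi iq}e^{2\pi iqx}.$$

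The average in (28) is then the sum of $-(-1)^{q+q'}/(4\pi^2qq')$ over the nonzero integers $q,q'$ for which the linear form $qx_j+q'x_k+x_0$ vanishes.

If $j=k$, this requires $j=0$. That term is $\int_{-1/2}^{1/2}x^2\cos2\pi x\,dx=-1/(2\pi^2)$.

If $d=k-j>0$, the identity $U_dx_0=U_kx_j-U_jx_k$ gives the unique solution $q=-U_k/U_d$, $q'=U_j/U_d$. Since $\gcd(U_d,U_j)=U_{\gcd(d,j)}$, these are nonzero integers exactly when $j=md$ with $m\ne0,-1$.

Write $V_{d,m}=U_{md}/U_d$. The symmetries $j\leftrightarrow k$ and $m\leftrightarrow-1-m$ each give a factor of 2, and we obtain

$$\gamma=-\frac{K^2\left(\frac12-\Theta\right)}{2\pi^2\sqrt{K(K+4)}},\qquad\Theta=\sum_{d,m\ge1}\frac{(-1)^{V_{d,m}+V_{d,m+1}}}{V_{d,m}V_{d,m+1}}.\tag{29}$$

It remains to show that $\Theta\ne1/2$. The identity $V_{d,m}^2-V_{d,m-1}V_{d,m+1}=1$ makes the series of absolute values telescope:

$$\sum_{m\ge1}\frac1{V_{d,m}V_{d,m+1}}=\lim_{m\to\infty}\frac{V_{d,m}}{V_{d,m+1}}=\Lambda^{-d}.$$

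For $K\ge2$, this gives $\Theta\le1/(\Lambda-1)<1/2$. For $K=1$, the terms $(d,m)=(3,1)$ and $(1,2)$ equal $-1/18$ and $-1/24$, so

$$\Theta\le\frac1{\Lambda-1}-\frac2{18}-\frac2{24}<0.43.$$

Thus $\gamma<0$ for every $K$. For $K=1$, the series gives $\Theta\approx0.3984$ and $\gamma\approx-0.00230$. Together with (9) and $D\to1/24$, this proves (c).

Since (28) is a nonzero linear functional of $h$, the rules (7) fail for small $\kappa\ne0$ for every $K$ and every $h$ outside a hyperplane.

## V. CONCLUSIONS

Equally weighted POs sample the measure of maximal entropy, while POs weighted by $|\Lambda_p|^{-1}$ sample area. The heuristic argument for (7) identifies the diffusion laws of these two ensembles. We have shown that both laws are Gaussian, but that their variances differ already at first order in $\kappa$. The nonweighted formula (3) therefore has a systematic error that no increase of the period can remove. The two weighted formulas converge exponentially fast to the correct value on the whole range $-1<\kappa\le3/2$.

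The systematic error is visible in the data of Ref. [1], as Table I shows. Its effect on the sum rules is harder to see. The first-order shift in $\lim_nS_w(n)$ is about $-0.028\kappa$, which the $O(1/n)$ term in (9) can mask at $n=14$. For $D_0<D$, Eq. (9) also implies that $S_w(n)$ grows with $|w|$ on the diffusive scale. This is consistent with the large values reported there for $w=3$ and $w=4$.

Two questions remain open. We have proved $D_0\ne D$ only for sufficiently small $\kappa\ne0$, without an explicit threshold. We have also located the upper end of the Anosov interval only between $3/2$ and $\kappa_*\approx1.535$.

## References

[1] I. Dana and V. E. Chernov, *Chaotic diffusion on periodic orbits: The perturbed Arnol'd cat map*, arXiv:nlin/0303018 (2003).

[2] I. Dana, Physica D **39**, 205 (1989).

[3] R. Artuso, Phys. Lett. A **160**, 528 (1991); P. Cvitanović, P. Gaspard, and T. Schreiber, Chaos **2**, 85 (1992); W. N. Vance, Phys. Rev. Lett. **69**, 1356 (1992).

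[4] J. H. Hannay and A. M. Ozorio de Almeida, J. Phys. A **17**, 3429 (1984).

[5] I. Dana and V. E. Chernov, *Periodic orbits and chaotic-diffusion probability distributions*, Physica A **332**, 219 (2004).

[6] J. R. Elton, A. Lakshminarayan, and S. Tomsovic, *Fluctuations in classical sum rules*, arXiv:0905.3523.

[7] S. P. Lalley, Adv. Appl. Math. **8**, 154 (1987); M. Babillot and F. Ledrappier, Ergodic Theory Dynam. Systems **18**, 17 (1998).

[8] S. Coles and R. Sharp, *Helicity, linking and the distribution of null-homologous periodic orbits for Anosov flows*, arXiv:2109.02985.

[9] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

[10] J. Franks, Proc. Sympos. Pure Math. **14**, 61 (1970); A. Manning, Amer. J. Math. **96**, 422 (1974).

[11] S. D. Glyzin and A. Yu. Kolesov, Doklady Math. **104**, 242 (2021).

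[12] R. L. Adler and B. Weiss, Mem. Amer. Math. Soc. **98** (1970).

[13] I. Percival and F. Vivaldi, Physica D **27**, 373 (1987).

[14] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. **470** (1975); D. Ruelle, *Thermodynamic Formalism* (Addison-Wesley, 1978); W. Parry and M. Pollicott, Astérisque **187–188** (1990).

[15] S. Kalikow, Israel J. Math. **71**, 33 (1990).

[16] L.-S. Young, Ann. of Math. **147**, 585 (1998).

**Table I.** The first-order term $\gamma\kappa$ compared with differences of the values published in Table VI of Ref. [1].

| $\kappa$ | $\gamma\kappa$ | $D(14)-D_{\rm WA}(14)$ |
|---|---|---|
| 0.086 | −0.00020 | −0.00021 |
| 0.172 | −0.00040 | −0.00039 |
| 0.258 | −0.00059 | −0.00046 |
| 0.344 | −0.00079 | −0.00063 |
| 0.430 | −0.00099 | −0.00105 |
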